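\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hb}{\mathrm{Hom}^{\bullet}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\title{Entropy of a spherical twist composed with an autoequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan expressed the categorical entropy of $\T_{\cO}\circ(-\otimes\cO(-1))$ on a Calabi--Yau manifold of dimension $d\geq3$ through the Hilbert series. We extend his equation to $\T_S^m\circ F$, where $S$ is a spherical object and $F$ is an autoequivalence on any smooth projective variety of dimension $d\geq2$. In every non-degenerate coset of $\langle\T_S\rangle$, all but at most five members $F$ satisfy the equation for all $m>0$ or for all $m<0$. We also obtain an exact formula for products of large powers of several twists, and explicit formulas on Calabi--Yau manifolds.
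\end{abstract}

\maketitle

\section{Introduction}
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} attached to an autoequivalence $F$ of $\D^b(X)$ a function $h_t(F)$ of a real variable $t$, called its categorical entropy. It is hard to predict how this function changes when $F$ is composed with a spherical twist. Fan \cite{Fan} solved one case. If $X$ is a strict Calabi--Yau manifold of dimension $d\geq3$ and $H$ is very ample, then $h_t(\T_{\cO}\circ(-\otimes\cO(-H)))$ is the positive root $\lambda$ of
$$
\sum_{n\geq1}\frac{\chi(\cO(nH))}{e^{n\lambda}}=e^{(d-1)t}.
$$
This led him to the first counterexamples to a conjecture of Kikuta and Takahashi \cite{KT}. His proof uses gaps between cohomological degrees, which come from Kodaira vanishing and from $d\geq3$.

We show that this equation is an instance of a general formula, in which the variety, the spherical object and the autoequivalence are all allowed to vary. Let $X$ be a smooth projective variety over $\C$ of dimension $d\geq2$. Put
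$$
p(A,B):=\sum_{l\in\Z}\dim\Hom^l(A,B)\,e^{-lt},
$$
and for $m\geq0$ put
$$
\gamma_m:=e^t\sum_{j=0}^{m-1}e^{-j(d-1)t},\qquad
\gamma_{-m}:=\sum_{j=1}^{m}e^{j(d-1)t}.
$$
Let $S\in\D^b(X)$ be spherical and let $F$ be an autoequivalence. We call $(S,F)$ \emph{non-degenerate} if $\Hb(S,F^kS)\neq0$ for some $k\geq1$, and $F^kS$ is not a shift of $S$ for the least such $k$. In this case we say that $F$ is \emph{$S$-positive} if, for every $n\geq1$ and every non-zero $u\in\Hb(F^nS,S)$, there is $\theta\in\Hb(F^{n+k}S,F^nS)$ with $u\theta\neq0$. In Fan's example this holds because a product of non-zero sections is non-zero.

\begin{Thm}\label{Thm:main}
Let $(S,F)$ be non-degenerate.
\begin{enumerate}
\item If $F$ is $S$-positive, then for all $m\geq1$ and $t\in\R$,
\begin{equation}\label{Main}
h_t(\T_S^m\circ F)=\inf\Big\{\lambda>h_t(F)\ \Big|\ \sum_{n\geq1}\frac{p(S,F^nS)}{e^{n\lambda}}<\frac{1}{\gamma_m}\Big\}.\tag{$*$}
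\end{equation}
If $F^{-1}$ is $S$-positive, then \eqref{Main} holds for all $m\leq-1$ and $t\in\R$.
\item There are integers $m_-<m_+$ such that $\T_S^m\circ F$ is $S$-positive for all $m\geq m_+$, and its inverse is $S$-positive for all $m\leq m_-$. At most five integers lie strictly between $m_-$ and $m_+$, and at most three if $\dim\Hb(S,F^kS)\geq2$.
\end{enumerate}
\end{Thm}

In other words, the entropy in \eqref{Main} is the root of $\sum_np(S,F^nS)e^{-n\lambda}=1/\gamma_m$ if there is a root larger than $h_t(F)$, and is $h_t(F)$ otherwise. By (2), two members of the family $\T_S^m\circ F$ determine in this way the entropy functions of all members but at most five.

Three exceptions do occur, and non-degeneracy cannot be dropped (Remarks \ref{Rmk:sharp} and \ref{Rmk:degenerate}). We do not know whether five can always be lowered to three.

The method also applies to several twists, with exponents of either sign. Below, $\rho$ denotes the spectral radius.

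\begin{Thm}[see Theorems \ref{Thm:formula} and \ref{Thm:large}]\label{Thm:several}
Let $S_1,\ldots,S_r$ be spherical, let $F$ be an autoequivalence, and put $S_{r+1}=FS_1$. Suppose that for $1\leq i\leq r$ we have $\Hb(S_i,S_{i+1})\neq0$ and $S_{i+1}$ is not a shift of $S_i$. Then there is $N$ such that on each orthant $\{n\in\Z^r\mid\epsilon_in_i\geq N\text{ for all }i\}$, where $\epsilon_i=\pm1$,
$$
h_t(\T_{S_1}^{n_1}\cdots\T_{S_r}^{n_r}F)=\inf\{\lambda>h_t(F')\mid\rho(\Gamma M(\lambda))<1\}.
$$
Here $F'$ is the product with exponents $\epsilon_iN$, the diagonal matrix $\Gamma$ has entries $\gamma_{n_i-\epsilon_iN}$, and $M(\lambda)$ is an $r\times r$ matrix of series as in \eqref{Main}, which is the same for the whole orthant.
\end{Thm}

On a strict Calabi--Yau manifold (that is, $\omega_X\cong\cO$ and $H^i(X,\cO)=0$ for $0<i<d$) we can identify the series for both signs of the polarization. For an ample divisor $H$, let $R=\bigoplus_{n\geq0}H^0(X,\cO(nH))$, and let
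$$
P_R(s,z):=\sum_{i,n}\dim\Tor_i^R(\C,\C)_n\,s^iz^n
$$
be the Poincar\'e series of its residue field.

\begin{Thm}\label{Thm:CY}
Let $X$ be a strict Calabi--Yau manifold of dimension $d\geq2$. Let $m\geq1$ and $\sigma_m:=\sum_{j=1}^me^{-j(d-1)t}$.
\begin{enumerate}
\item If $H$ is nef and big, then $h_t(\T_{\cO}^m\circ(-\otimes\cO(-H)))$ is the unique $\lambda>0$ with
$$
\sum_{n\geq1}\frac{\chi(\cO(nH))}{e^{n\lambda}}=\frac1{\sigma_m}.
$$
\item Let $H$ be ample and $\Psi:=\T_{\cO}\circ(-\otimes\cO(H))$. Then $e^{-h_t(\Psi)}$ is the radius of convergence of $z\mapsto P_R(e^t,z)$. Moreover, $h_0(\Psi)=0$ if and only if $R$ is a complete intersection.
\item If in addition $\mathrm{Sym}^2R_1\to R_2$ is not injective, then
$$
h_t(\T_{\cO}^m\circ\Psi)=\inf\{\lambda\mid P_R(e^t,e^{-\lambda})<1+1/\sigma_m\}.
$$
\end{enumerate}
\end{Thm}

Fan's theorem is the case of (1) in which $m=1$, $d\geq3$ and $H$ is very ample. For the same functor on a K3 surface, Ouchi \cite{Ouchi} proved $h_0\geq\log\chi(\cO(H))$; part (1) gives the exact value. Lower bounds for related functors are due to Mattei \cite{Mattei}, Yoshida \cite{Yoshida} and Wang \cite{Wang}. There are exact computations by Barbacovi--Kim \cite{BKim} for a composite of two spherical twists, and by Gong--Wang--Xue \cite{GWX} for Floer cohomology under certain products of Dehn twists in type $A_2$.

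We now describe the idea of the proof. The recursion behind \eqref{Main} is Fan's. It is valid as soon as certain composites of morphisms vanish, and we deduce this from positivity and Serre duality, without looking at degrees. This step is modelled on the argument of Benson--Carlson \cite{BC} on products in negative Tate cohomology; see also \cite{BJO}. We then show that positivity survives further twisting, and that it can be forced by a condition on just three objects. The shape of Theorem \ref{Thm:main}(2) is suggested by Fathi's theorem \cite{Fathi} on composing a mapping class with powers of a Dehn twist. Inequalities for the dimension of $\Hb(A,\T_S^mB)$ were proved earlier in \cite{Keating,BKik}.

\section{Preliminaries}
Throughout, $X$ is a smooth projective variety over $\C$ of dimension $d\geq2$, and $t\in\R$ is fixed. A \emph{morphism} $A\to B$ is a homogeneous element of $\Hb(A,B)$ of any degree. We write $\hom(A,B)$ for the total dimension of $\Hb(A,B)$, and $A\sim B$ if $A$ is isomorphic to a shift of $B$. Composition is denoted by
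$$
\mu(A,B,C):\Hb(B,C)\otimes\Hb(A,B)\to\Hb(A,C).
$$

\subsection{Categorical entropy}
The following description is all that we need.

\begin{Prop}[\cite{DHKK,KT}]\label{Prop:entropy}
For an autoequivalence $F$ and any split generators $G,G'$ of $\D^b(X)$, one has $h_t(F)=\lim_{n\to\infty}\frac1n\log p(G,F^nG')$.
\end{Prop}

Since any object can be added to a split generator, the series
$$
\sum_{n\geq0}p(A,F^nB)e^{-n\lambda}
$$
converges for all $A,B$ when $\lambda>h_t(F)$. Conversely, its convergence for $A=B=G$ implies $\lambda\geq h_t(F)$. Entropy is invariant under conjugation, and Serre duality gives $h_t(F^{-1})=h_{-t}(F)$. Tensoring by a line bundle has entropy zero for all $t$ \cite{DHKK}.

\subsection{Spherical objects and spherical twists}
An object $S$ is \emph{spherical} if $S\otimes\omega_X\cong S$ and $\Hb(S,S)$ has a basis consisting of the identity and an element $x_S$ of degree $d$. The twist $\T_S$ of Seidel--Thomas \cite{ST} is an autoequivalence with exact triangles
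$$
\Hb(S,A)\otimes S\to A\to\T_SA,\qquad
\T_S^{-1}A\to A\to\Hb(A,S)^*\otimes S.
$$
We have $\T_SS\cong S[1-d]$ and $F\T_SF^{-1}\cong\T_{FS}$; see \cite[Chapter 8]{Huy}. The derived dual $S^\vee$ is spherical, and $(\T_SA)^\vee\cong\T_{S^\vee}^{-1}A^\vee$. By Serre duality, for every object $A$ composition induces a perfect pairing
\begin{equation}\label{Serre}
\Hb(A,S)\otimes\Hb(S,A)\to\Hom^d(S,S)=\C x_S.
\end{equation}
In particular $\hom(A,S)=\hom(S,A)$.

\begin{Lemma}\label{Lemma:duality}
Let $A,B,S$ be spherical.
\begin{enumerate}
\item The condition $\mu(A,S,B)=0$ is invariant under cyclic permutations of $A,S,B$.
\item Suppose $A\not\sim S$. For all $u:S\to A$ and $\phi:A\to S$ we have $\phi u\in\C x_S$, $ux_S=0$ and $x_S\phi=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If a composite $gf:A\to S\to B$ is non-zero, then \eqref{Serre} for $A$ gives $h:B\to A$ with $hgf\neq0$. So $hg\neq0$ and $\mu(S,B,A)\neq0$.

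(2) If $\phi u\notin\C x_S$, then $S$ is a summand of a shift of the indecomposable object $A$, which is excluded. Hence $\phi ux_S=0=x_S\phi u$ for all $u,\phi$, and we conclude by \eqref{Serre}.
\end{proof}

A morphism $f:A\to B$ \emph{induces} a linear map $\Hb(S,A)\to\Hb(S,B)$. We call the rank of this map the \emph{$S$-rank} of $f$. It does not change when $\T_S$ is applied to $f$.

\begin{Lemma}\label{Lemma:induced}
Let $S$ be spherical. For every object $A$ there is an identification $\Hb(S,A)^*\cong\Hb(\T_SA,S)[1]$ under which, for every $B$, the induced linear maps $\Hb(S,A)\to\Hb(S,B)$ are exactly the homogeneous elements of $\ker\mu(\T_SA,S,B)$.
\end{Lemma}

\begin{proof}
Choose a homogeneous basis $(a_i)$ of $\Hb(S,A)$, and consider the triangle
$$
\T_SA[-1]\xrightarrow{(\hat a_i)}\bigoplus_iS[-\deg a_i]\xrightarrow{(a_i)}A.
$$
Apply $\Hb(-,S)$. By \eqref{Serre}, the space $\Hb(A,S)$ maps isomorphically onto a complement of $\bigoplus_i\C\,\mathrm{id}_S$ in $\bigoplus_i\Hb(S,S)$. Hence $(\hat a_i)$ is a basis of $\Hb(\T_SA,S)$, which we identify with the basis dual to $(a_i)$. By exactness, a morphism $(u_i)$ from the middle term to $B$ has the form $(fa_i)$ if and only if $\sum u_i\hat a_i=0$.
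\end{proof}

\begin{Lemma}\label{Lemma:count}
Let $S$ be spherical. For all objects $A,B$ and all $m\in\Z$ we have $p(S,\T_S^mB)=e^{-m(d-1)t}p(S,B)$ and
\begin{equation}\label{Ineq}
p(A,\T_S^mB)\leq p(A,B)+\gamma_m\,p(A,S)\,p(S,B).
\end{equation}
For spherical $A,B$, equality holds if $m=1$ and $\mu(A,S,B)=0$, and also if $m=-1$ and $\mu(B,S,A)=0$.
\end{Lemma}

\begin{proof}
The first formula follows from $\T_SS\cong S[1-d]$. The two twist triangles give \eqref{Ineq} for $m=\pm1$, and iteration gives it in general. The evaluation map induces $\mu(A,S,B)$ on $\Hb(A,-)$, so we have equality for $m=1$ when this map vanishes. For $m=-1$, apply this equality to $\Hb(B,\T_SA)$, which is dual to $\Hb(A,\T_S^{-1}B)[d]$, and use \eqref{Serre}.
\end{proof}

\section{Computation of categorical entropy}

\begin{Def}
A \emph{chain of step $k\geq1$} is a sequence $(S_i)_{i\in\Z}$ of spherical objects such that $\Hb(S_i,S_j)=0$ for $0<j-i<k$, while $\Hb(S_i,S_{i+k})\neq0$ and $S_i\not\sim S_{i+k}$ for all $i$. It is \emph{torsion-free with signs $\epsilon_i=\pm1$} if the following holds for every pair $a<b$.
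\begin{itemize}
\item If $\epsilon_b=1$: for every non-zero $u:S_b\to S_a$ there is $\theta:S_{b+k}\to S_b$ with $u\theta\neq0$.
\item If $\epsilon_b=-1$: for every non-zero $u:S_a\to S_b$ there is $\theta:S_b\to S_{b+k}$ with $\theta u\neq0$.
\end{itemize}
\end{Def}

Thus $(S,F)$ is non-degenerate exactly when $(F^iS)$ is a chain, and $F$ is $S$-positive exactly when this chain is torsion-free with all signs $+1$. Passing to the dual chain $(S_i^\vee)$ reverses all signs.

\subsection*{Notations}
\begin{itemize}
\item For any sequence $(S_i)$ of spherical objects, $\T_i:=\T_{S_i}$.
\item The sequence \emph{generated} by $(S_1,\ldots,S_r;F)$ is defined by $S_{i+r}=FS_i$ for all $i\in\Z$. Signs and exponents indexed by $1,\ldots,r$ are extended periodically.
\item For such a sequence, $M(\lambda)$ is the $r\times r$ matrix with entries
$$
M(\lambda)_{ij}:=\sum_{n\geq0,\ j+nr>i}p(S_i,F^nS_j)\,e^{-n\lambda}\in[0,\infty].
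$$
\end{itemize}

This section is devoted to the following result.

\begin{Thm}\label{Thm:formula}
Suppose that $(S_1,\ldots,S_r;F)$ generates a torsion-free chain with signs $\epsilon_1,\ldots,\epsilon_r$. Let $\Phi=\T_1^{m_1}\cdots\T_r^{m_r}F$ with $\epsilon_im_i\geq0$, and let $\Gamma=\mathrm{diag}(\gamma_{m_1},\ldots,\gamma_{m_r})$. Then
$$
h_t(\Phi)=\inf\{\lambda>h_t(F)\mid\rho(\Gamma M(\lambda))<1\}.
$$
\end{Thm}

The next two lemmas take the place of the degree argument in \cite{Fan}.

\begin{Lemma}\label{Lemma:vanishing}
In a torsion-free chain, $S_a\not\sim S_c$ for $a<c$. For $a<b<c$, we have $\mu(S_a,S_b,S_c)=0$ if $\epsilon_b=1$, and $\mu(S_c,S_b,S_a)=0$ if $\epsilon_b=-1$.
\end{Lemma}

\begin{proof}
If $S_a\sim S_c$, then $u=x_{S_c}$ violates the condition for the pair $a<c$, by Lemma \ref{Lemma:duality}(2).

For the second assertion we use induction on $c-b$. After dualizing, we may assume $\epsilon_b=1$. By Lemma \ref{Lemma:duality}(1), we have to show that $f\phi=0$ for all $\phi:S_b\to S_c$ and $f:S_c\to S_a$. As the chain is torsion-free, it suffices to show that $f\phi\theta=0$ for every $\theta:S_{b+k}\to S_b$.

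If $c<b+k$, then $\phi=0$. If $c=b+k$, then $\phi\theta\in\C x_{S_c}$ and $fx_{S_c}=0$, by Lemma \ref{Lemma:duality}(2). Let $c>b+k$. If $\epsilon_{b+k}=1$, then $\mu(S_a,S_{b+k},S_c)=0$ by induction, and cyclic symmetry gives $f(\phi\theta)=0$. If $\epsilon_{b+k}=-1$, then $\mu(S_c,S_{b+k},S_b)=0$ by induction, and cyclic symmetry gives $\phi\theta=0$.
\end{proof}

To \emph{twist a torsion-free chain at $b$} means to replace $S_i$ by $\T_b^{\epsilon_b}S_i$ for all $i>b$.

\begin{Lemma}\label{Lemma:heredity}
The result is a torsion-free chain with the same step and signs.
\end{Lemma}

\begin{proof}
We may assume $\epsilon_b=1$. After applying $\T_b^{-1}$ to all its terms, the new sequence becomes, up to shifts, $S_i'=\T_b^{-1}S_i$ for $i<b$ and $S_i'=S_i$ for $i\geq b$. Since $\T_bS_i\sim S_i$ for $|i-b|<k$, we have $S_i'\sim\T_b^{-1}S_i$ for all $i<b+k$, and $S_i'\sim S_i$ for all $i>b-k$. So $(S_i')$ is a chain, and the condition for a pair $a<c$ needs checking only when $a<b\leq c$.

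Consider the triangle $S_a'\to S_a\to V\otimes S_b$, where $V=\Hb(S_a,S_b)^*$. For $j>b$, its second map induces zero on both $\Hb(S_j,-)$ and $\Hb(-,S_j)$, by Lemmas \ref{Lemma:vanishing} and \ref{Lemma:duality}(1). We obtain exact sequences, natural in $S_j$,
\begin{gather*}
0\to V\otimes\Hb(S_j,S_b)[-1]\to\Hb(S_j,S_a')\to\Hb(S_j,S_a)\to0,\\
0\to\Hb(S_a,S_j)\to\Hb(S_a',S_j)\to V^*\otimes\Hb(S_b,S_j)[1]\to0.
\end{gather*}
If $c>b$, take $j=c$ and $j=c+k$. The new condition for $a<c$ then follows from the old conditions for $a<c$ and $b<c$, whichever the sign $\epsilon_c$.

Let $c=b$. By \eqref{Serre}, the space $\Hb(S_b,S_a)$ maps isomorphically onto a complement of $V\otimes\mathrm{id}$ in $V\otimes\Hb(S_b,S_b)$. So a non-zero $u:S_b\to S_a'$ is the image of $v\otimes\mathrm{id}$ for some non-zero $v\in V$. For a non-zero $\theta:S_{b+k}\to S_b$, the composite $u\theta$ is the image of $v\otimes\theta$. It is non-zero by the first exact sequence with $j=b+k$.
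\end{proof}

\begin{Lemma}\label{Lemma:recursion}
Given a torsion-free chain and integers $m_i$ with $\epsilon_im_i\geq0$, put $q(a,c):=p(S_a,\T_{a+1}^{m_{a+1}}\cdots\T_{c-1}^{m_{c-1}}S_c)$ for $a<c$. Then
$$
q(a,c)=p(S_a,S_c)+\sum_{a<b<c}p(S_a,S_b)\,\gamma_{m_b}\,q(b,c).
$$
\end{Lemma}

\begin{proof}
Put $B_b=\T_{b+1}^{m_{b+1}}\cdots\T_{c-1}^{m_{c-1}}S_c$, and let $a<b<c$. Twist the chain $|m_i|$ times at $i$, for $i=c-1,\ldots,b+1$ in this order, and then $j\geq0$ times at $b$. By Lemma \ref{Lemma:heredity} we get a torsion-free chain. Its terms with indices $a,b,c$ are $S_a$, $S_b$ and $\T_b^{\epsilon_bj}B_b$. Applying Lemmas \ref{Lemma:vanishing} and \ref{Lemma:count} for $0\leq j<|m_b|$, we find
$$
p(S_a,B_{b-1})=p(S_a,B_b)+\gamma_{m_b}\,p(S_a,S_b)\,p(S_b,B_b).
$$
Now sum over $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:formula}]
Fix a split generator $G$. Put $U_0=\mathrm{id}$ and $U_c=\T_1^{m_1}\cdots\T_c^{m_c}$, so that $U_{j+nr}F^n\cong\Phi^nU_j$. We abbreviate $M=M(\lambda)$, and define a row vector $\alpha$ and a column vector $\beta$ by
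$$
\alpha_j=\sum_{n\geq0}p(G,F^nS_j)e^{-n\lambda},\qquad
\beta_j=\sum_{n\geq1}p(S_j,F^nG)e^{-n\lambda}.
$$

Suppose first that $\lambda>h_t(F)$ and $\rho(\Gamma M)<1$. By repeated use of \eqref{Ineq}, the number $p(G,U_cE)$ is at most
$$
p(G,E)+\sum_{1\leq i_1<\cdots<i_s\leq c}p(G,S_{i_1})\gamma_{m_{i_1}}p(S_{i_1},S_{i_2})\cdots\gamma_{m_{i_s}}p(S_{i_s},E).
$$
Taking $E=F^nG$ and $c=nr$, we get
$$
\sum_{n\geq0}p(G,\Phi^nG)e^{-n\lambda}\leq\sum_{n\geq0}p(G,F^nG)e^{-n\lambda}+\sum_{s\geq0}\alpha(\Gamma M)^s\Gamma\beta<\infty.
$$
Hence $h_t(\Phi)\leq\lambda$.

Conversely, let $\lambda>h_t(\Phi)$. For $1\leq i,j\leq r$ and $j+nr>i$ we have $q(i,j+nr)=p(U_iS_i,\Phi^nU_{j-1}S_j)$. So the series $\sum_nq(i,j+nr)e^{-n\lambda}$ converges. By Lemma \ref{Lemma:recursion}, it is the $(i,j)$ entry of $\sum_{s\geq0}M(\Gamma M)^s$. Therefore $M$ has finite entries and $\rho(\Gamma M)<1$.

It remains to prove $h_t(F)\leq\lambda$, because this gives $h_t(F)\leq h_t(\Phi)$ as $\lambda$ decreases to $h_t(\Phi)$. By Lemma \ref{Lemma:count} with exponent $-m_b$, there is a constant $K$ such that
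$$
p(A,B)\leq p(A,\T_b^{m_b}B)+K\,p(A,S_b)\,p(S_b,B)
$$
for all $A,B$ and $b$. Use this with $(A,B)=(U_{b-1}^{-1}G,E)$, respectively with $(A,B)=(G,U_b^{-1}U_cE)$, and sum over $1\leq b\leq c$. The results are
\begin{align}
p(G,E)&\leq p(G,U_cE)+K\sum_{b=1}^cp(G,U_{b-1}S_b)\,p(S_b,E),\label{Tel1}\\
p(G,E)&\leq p(G,U_cE)+K\sum_{b=1}^cp(G,S_b)\,p(U_bS_b,U_cE).\label{Tel2}
\end{align}
Since $\lambda>h_t(\Phi)$, the series
$$
\tilde\alpha_j=\sum_{n\geq0}p(G,\Phi^nU_{j-1}S_j)e^{-n\lambda},\qquad
\tilde\beta_j=\sum_{n\geq1}p(U_jS_j,\Phi^nG)e^{-n\lambda}
$$
converge. With $E=S_{c+1}$, inequality \eqref{Tel1} gives $\alpha\leq\tilde\alpha+K\tilde\alpha M$ entrywise, so $\alpha$ is finite. With $E=F^nG$ and $c=nr$, inequality \eqref{Tel2} then gives
$$
\sum_{n\geq0}p(G,F^nG)e^{-n\lambda}\leq\sum_{n\geq0}p(G,\Phi^nG)e^{-n\lambda}+K\alpha\tilde\beta<\infty.
$$
Thus $h_t(F)\leq\lambda$.
\end{proof}

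\begin{proof}[Proof of Theorem \ref{Thm:main}(1)]
The first assertion is the case $r=1$ of Theorem \ref{Thm:formula}. For the second, note that $h_t(\T_S^{-m}F)=h_{-t}(\T_S^mF^{-1})$. By \eqref{Serre}, the value of $\gamma_mp(S,F^{-n}S)$ at $-t$ is the value of $\gamma_{-m}p(S,F^nS)$ at $t$. So the second assertion is the first one for $F^{-1}$.
\end{proof}

\begin{Rmk}\label{Rmk:degenerate}
Torsion-freeness was used only to show that $M$ is finite and $\rho(\Gamma M)<1$ for $\lambda>h_t(\Phi)$. Hence the right side of \eqref{Main} is always an upper bound. Moreover, if $\Hb(S,F^nS)=0$ for all $n\geq1$, then $M=0$ and $h_t(\T_S^mF)=h_t(F)$ for all $m$. In the other degenerate case \eqref{Main} can fail. For $F=\mathrm{id}$ and $t=0$ its right side is positive, whereas $h_0(\T_S^m)=0$ by \cite{Ouchi}.
\end{Rmk}

\section{Existence of torsion-free chains}
We now show that enough twisting makes any periodic chain torsion-free.

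\begin{Thm}\label{Thm:large}
Suppose that $(S_1,\ldots,S_r;F)$ generates a chain. There is $N\geq1$ such that, whenever all $|n_i|\geq N$, the data
$$
S_i':=\T_1^{n_1}\cdots\T_{i-1}^{n_{i-1}}S_i\quad(1\leq i\leq r),\qquad F':=\T_1^{n_1}\cdots\T_r^{n_r}F
$$
generate a torsion-free chain whose signs are those of the $n_i$.
\end{Thm}

Since $\T_{S_1'}^{m_1}\cdots\T_{S_r'}^{m_r}F'\cong\T_1^{m_1+n_1}\cdots\T_r^{m_r+n_r}F$, Theorem \ref{Thm:several} follows by applying Theorem \ref{Thm:formula} to these data with $n_i=\epsilon_iN$.

We say that $A$ \emph{covers $B$ at $S$} if $\mu(S,A,B)$ is surjective. This relation is preserved when a power of $\T_S$ is applied to both $A$ and $B$.

\begin{Lemma}\label{Lemma:rank}
Let $A,B,S$ be spherical and $\T=\T_S$. Suppose that $A,B\not\sim S$, and that $\hom(S,A)$ and $\hom(S,B)$ are non-zero.
\begin{enumerate}
\item If $\Hb(A,B)=0$, then every morphism $\T A\to B$ has $S$-rank zero, and every homogeneous linear map $\Hb(S,A)\to\Hb(S,\T B)$ is induced.
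\item If $\hom(S,B)\geq2$ and some morphism $\T A\to B$ has non-zero $S$-rank, then $\Hb(A,B)\circ w=\Hb(S,B)$ for some $w:S\to A$.
\item Every morphism $\T B\to B$ has $S$-rank zero. If $\hom(S,B)=1$, so does every morphism $\T^2B\to B$.
\item $A$ covers $\T^mB$ at $S$ for all $m\gg0$.
\item If $A$ does not cover $B$ at $S$, then $\T^{-1}B$ covers $A$ at $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A morphism $\T A\to B$ factors through $\Hb(S,A)\otimes S[1]$, and all composites $S\to\T A\to S\to B$ vanish by Lemma \ref{Lemma:duality}(2). Since $\mu(A,S,B)=0$, the second claim follows from Lemma \ref{Lemma:induced} for $\T^{-1}A$ and $B$.

(2) Choose $g:A\to\T^{-1}B$ and $w:S\to A$ with $gw\neq0$. By Lemma \ref{Lemma:induced}, the induced maps $\Hb(S,\T^{-1}B)\to\Hb(S,B)$ span $\ker\mu(B,S,B)$. By Lemma \ref{Lemma:duality}(2) and \eqref{Serre}, both applied to $B$, this kernel is a hyperplane defined by a bilinear form of rank $\hom(S,B)\geq2$. If evaluation at $gw$ did not map this hyperplane onto $\Hb(S,B)$, the hyperplane would also be defined by a form of rank one. This is impossible.

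(3) If $\hom(S,B)\geq2$, apply (2) with $A=B$, noting that $\Hb(B,B)\circ w=\C w$ by Lemma \ref{Lemma:duality}(2). Let $\hom(S,B)=1$. Applying $\Hb(-,B)$ to the twist triangles, we see that $\Hb(\T B,B)$ is concentrated in degree $d$, and $\Hb(\T^2B,B)$ in degrees $d$ and $2-d$. But a morphism $\T^iB\to B$ of non-zero $S$-rank must have degree $i(1-d)$.

(4) Let $D$ be the top degree of $\Hb(S,B)\otimes\Hb(A,S)$. The source of $\mu(A,S,\T^mB)$ has top degree $D+m(d-1)$. By the twist triangles, each degree occurring in its target either occurs in $\Hb(A,B)$ or is at most $D+(m-1)(d-1)-1$. As $d\geq2$, the map has a kernel for $m\gg0$. By Lemma \ref{Lemma:induced}, for all $m\gg0$ some morphism $A\to\T^mB$ has non-zero $S$-rank. This suffices if $\hom(S,B)=1$, and otherwise we apply (2).

(5) By \eqref{Serre}, some non-zero $\phi:B\to S$ is orthogonal to the image of $\mu(S,A,B)$. Then $\phi g=0$ for all $g:A\to B$. So for every $w:S\to A$ we have $w\phi g=0$ for all $g$, and \eqref{Serre} for $A$ gives $w\phi=0$. By Lemma \ref{Lemma:induced}, the tensor $w\otimes\phi$ is induced by a morphism $\T^{-1}B\to A$. Its image is $\C w$.
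\end{proof}

\begin{Prop}\label{Prop:local}
Let $(S_i)$ be a chain of step $k$.
\begin{enumerate}
\item Suppose that for all $b$ we have $\hom(S_b,S_{b+k})\geq2$, and that $S_{b-k}$ covers $\T_b^{-1}S_{b+k}$ at $S_b$. Then the chain is torsion-free with all signs $+1$.
\item Let signs $\epsilon_i$ be given. Suppose that $S_{b-k}$ covers $\T_b^{-2}S_{b+k}$ at $S_b$ whenever $\epsilon_b=1$, and that the same holds for the dual chain whenever $\epsilon_b=-1$. Then the chain is torsion-free with these signs.
\end{enumerate}
\end{Prop}

\begin{proof}
We fix $A=S_a$ and use induction on $b>a$. Write
$$
C=S_{b-k},\qquad S=S_b,\qquad B=S_{b+k},\qquad\T=\T_b.
$$

(1) We prove that $u\theta\neq0$ for all non-zero $u:S\to A$ and $\theta:B\to S$. There is no such $u$ if $b<a+k$, so let $b\geq a+k$.

No morphism $C\to A$ has $S$-rank one. Indeed, if $b=a+k$, then $C=A$, the identity has $S$-rank at least two, and $x_A$ has $S$-rank zero. If $b>a+k$, then by induction every non-zero morphism $C\to A$ is injective on $\Hb(S,C)$.

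Suppose $u\theta=0$. By Lemma \ref{Lemma:induced}, some $f:\T^{-1}B\to A$ has $S$-rank one. Since $C$ covers $\T^{-1}B$, some composite $fg:C\to A$ has $S$-rank one as well, a contradiction.

(2) We prove three statements together:
\begin{enumerate}
\item[(i)] the torsion-freeness condition holds for the pair $a<b$;
\item[(ii)] $\hom(B,A)>\hom(S,A)$, unless $\hom(S,A)=0$;
\item[(iii)] $B\not\sim A$.
\end{enumerate}
They are clear if $\hom(S,A)=0$, so assume otherwise. Then $b\geq a+k$. Statements (ii) and (iii) are invariant under dualizing, so we may assume $\epsilon_b=1$. By the definition of a chain if $b=a+k$, and by induction otherwise, we know that $A\not\sim S$ and that
\begin{equation}\label{Growth}
A=C\qquad\text{or}\qquad\hom(C,A)<\hom(S,A).
\end{equation}

We claim that every morphism $\T C\to A$ has $S$-rank zero. For $A=C$ this is Lemma \ref{Lemma:rank}(3). Otherwise it follows from \eqref{Growth}, by Lemma \ref{Lemma:rank}(2) if $\hom(S,A)\geq2$ and by Lemma \ref{Lemma:rank}(1) if $\hom(S,A)=1$.

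As $\T C$ covers $\T^{-1}B$, every morphism $\T^{-1}B\to A$ has $S$-rank zero too. So $\mu(B,S,A)$ is injective by Lemma \ref{Lemma:induced}. This proves (i), and the twist triangle gives
$$
\hom(B,A)=\hom(B,S)\hom(S,A)+\hom(\T^{-1}B,A).
$$

For (ii) it is enough to show that the last term is non-zero. Suppose that it vanishes. Choose $g:\T C\to\T^{-1}B$ and $w:S\to\T C$ with $gw\neq0$. If $A=C$, the existence of $g$ contradicts the first claim of Lemma \ref{Lemma:rank}(1). Otherwise the second claim shows that $\Hb(\T^{-1}B,\T A)\circ gw=\Hb(S,\T A)$. Hence $\hom(C,A)\geq\hom(S,A)$, contrary to \eqref{Growth}.

Finally, suppose $B\sim A$. Then $\hom(B,A)=2$, so $\hom(S,A)=1$ by (ii). The covering hypothesis gives a morphism $\T^2C\to A$ of non-zero $S$-rank. By Lemma \ref{Lemma:rank}(3) we have $A\neq C$, so $\hom(A,C)=0$ by \eqref{Growth}. By Lemma \ref{Lemma:rank}(1), we can compose with a suitable morphism $A\to\T C$ to get a morphism $\T^2C\to\T C$ of non-zero $S$-rank. This contradicts Lemma \ref{Lemma:rank}(3), and (iii) follows.
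\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:large}]
For arbitrary exponents $n_i$, define $U_i$ for $i\in\Z$ by $U_0=\mathrm{id}$ and $U_i=U_{i-1}\T_i^{n_i}$. The sequence generated by the new data is $S_i'=U_{i-1}S_i$. Since $\T_iS_j\sim S_j$ for $|i-j|<k$, the functor $U_{b-1}^{-1}$ sends
\begin{equation}\label{Triple}
(S'_{b-k},\,S'_b,\,S'_{b+j})\quad\text{to}\quad(S_{b-k},\,S_b,\,\T_b^{n_b}S_{b+j})\qquad(0<j\leq k),
\end{equation}
up to shifts. So $(S_i')$ is a chain, and the covering conditions of Proposition \ref{Prop:local} at $b$ depend only on $n_b$. By Lemma \ref{Lemma:rank}(4), the condition in part (2) holds for $n_b\gg0$, and holds for the dual chain for $n_b\ll0$. By periodicity, only $r$ values of $b$ need to be considered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(2)]
Put $\T=\T_S$, $F_m=\T^mF$, $C=F^{-k}S$ and $B=F^kS$. Let $\kappa=1$ if $\hom(S,B)\geq2$, and $\kappa=2$ otherwise. Note that $F_m^{-1}$ is conjugate to $\T^{-m}F^{-1}$ by a power of $\T$. By \eqref{Triple} and Proposition \ref{Prop:local}, applied to $F$ and to $F^{-1}$:
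\begin{itemize}
\item if $C$ covers $\T^{m-\kappa}B$ at $S$, then $F_m$ is $S$-positive;
\item if $\T^{m+\kappa}B$ covers $C$ at $S$, then $F_m^{-1}$ is $S$-positive.
\end{itemize}

On any finite range of indices, the chain $(F_{m+1}^iS)$ is obtained from $(F_m^iS)$, up to shifts and an autoequivalence, by twisting once at each index in decreasing order. By Lemma \ref{Lemma:heredity}, $S$-positivity therefore passes from $F_m$ to $F_{m+1}$, and likewise from $F_m^{-1}$ to $F_{m-1}^{-1}$. Moreover, $F_m$ and $F_m^{-1}$ are never both $S$-positive. Indeed, positivity of $F_m$ gives $\mu(F_m^{2k}S,F_m^kS,S)\neq0$, while positivity of $F_m^{-1}$ makes this map vanish by Lemma \ref{Lemma:vanishing}.

By Lemma \ref{Lemma:rank}(4), $F_m^{-1}$ is $S$-positive for $m\ll0$, and $C$ covers $\T^mB$ for $m\gg0$. Hence there is a least integer $m_0$ such that $C$ covers $\T^{m_0}B$. By Lemma \ref{Lemma:rank}(5), $\T^{m_0-2}B$ covers $C$. We may therefore take $m_+=m_0+\kappa$ and $m_-=m_0-2-\kappa$. Exactly $2\kappa+1$ integers lie between them.
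\end{proof}

\begin{Rmk}\label{Rmk:sharp}
Let $S,S'$ be spherical with $\hom(S,S')=1$, for instance the structure sheaves of a K3 surface and of a smooth rational curve on it. The twists $a=\T_S$ and $b=\T_{S'}$ satisfy the braid relation, and $\Delta=aba$ exchanges $S$ and $S'$ up to shifts \cite{ST}. The pair $(S,b)$ is non-degenerate, because $\hom(S,bS)=1$. The braid relation gives $(ab)^3=(a^2b)^2=\Delta^2$ and $(a^3b)^3=\Delta^4$. Thus for $m=1,2,3$, a power of $a^mb$ fixes $S$ up to shift. By Lemma \ref{Lemma:vanishing}, neither $a^mb$ nor its inverse is $S$-positive. So the number five in Theorem \ref{Thm:main} cannot be replaced by two.
\end{Rmk}

\section{The case of Calabi--Yau manifolds}
It remains to deduce Theorem \ref{Thm:CY}. In this section $X$ is strict Calabi--Yau, so that $\cO$ is spherical. Note that $\sigma_m=e^{-dt}\gamma_m$.

\begin{proof}[Proof of Theorem \ref{Thm:CY}(1)]
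Let $F=-\otimes\cO(-H)$. By Kawamata--Viehweg vanishing, $\Hb(F^n\cO,\cO)=H^0(X,\cO(nH))$ for $n\geq1$. Since $H$ is big, $(\cO,F)$ is non-degenerate. Composition is multiplication of sections, so $F$ is $\cO$-positive. We have $h_t(F)=0$ and $p(\cO,F^n\cO)=\chi(\cO(nH))e^{-dt}$. The series $\sum_{n\geq1}\chi(\cO(nH))e^{-n\lambda}$ decreases continuously from $\infty$ to $0$ on $\lambda>0$. Now apply \eqref{Main}.
\end{proof}

From now on $H$ is ample. The next lemma is a concrete form of the relation between $\Psi$ and the grade shift on the singularity category of $R$; compare \cite[Proposition 5.8]{BFK}.

Let $L_\bullet$ be the minimal graded free resolution of the $R$-module $\C$. Let $L^{\leq n}_\bullet$ be the subcomplex formed by the summands $R(-j)$ with $j\leq n$. It is bounded and of finite rank. Replacing each $R(-j)$ in it by $\cO((n-j)H)$ gives an object $K_n\in\D^b(X)$. Put $V_n=\bigoplus_i\Tor_i^R(\C,\C)_n[i]$.

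\begin{Lemma}\label{Lemma:resolution}
We have $\Psi^n\cO\cong K_n$ for $n\geq0$. For $n\geq1$, the projection $K_n\to V_n\otimes\cO$ induces an isomorphism $V_n^*\cong\Hb(K_n,\cO)$.
\end{Lemma}

\begin{proof}
Clearly $K_0=\cO$. For $n\geq1$, minimality gives a termwise split exact sequence of complexes
$$
0\to K_{n-1}(H)\to K_n\to V_n\otimes\cO\to0.
$$
The complex of global sections of $K_n$ is the degree $n$ part of $L_\bullet$, which is exact. The terms of $K_{n-1}(H)$ have no higher cohomology, by Kodaira vanishing. So the connecting morphism $V_n[-1]\otimes\cO\to K_{n-1}(H)$ induces an isomorphism $V_n[-1]\cong\Hb(\cO,K_{n-1}(H))$. It is thus the evaluation map, and $K_n\cong\Psi K_{n-1}$. The last assertion follows from the proof of Lemma \ref{Lemma:induced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CY}(2)]
By Lemma \ref{Lemma:resolution} and Serre duality,
\begin{equation}\label{Poincare}
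\sum_{n\geq1}p(\cO,\Psi^n\cO)z^n=e^{-dt}\big(P_R(e^t,z)-1\big).
\end{equation}
The complex $K_n$ is built from one copy of $\cO(nH)$ and from copies of $\cO(jH)$ with $0\leq j<n$. So $K_0,\ldots,K_N$ generate $\cO,\ldots,\cO(NH)$. Any $d+1$ consecutive powers of a very ample line bundle split generate $\D^b(X)$ \cite{Orlov}. Hence $\bigoplus_{n=0}^N\Psi^n\cO$ is a split generator for large $N$. The first assertion now follows from Proposition \ref{Prop:entropy} and \eqref{Poincare}.

Present $R$ minimally as a quotient of a polynomial ring $Q$ on generators of degrees $w_i$. If $R$ is a complete intersection with relations of degrees $e_j$, then Tate's resolution \cite[\S6.1]{Avramov} gives
$$
P_R(s,z)=\prod_i(1+sz^{w_i})\Big/\prod_j(1-s^2z^{e_j}).
$$
So $h_0(\Psi)\leq0$. Equality holds, since $h_0$ is non-negative.

Suppose that $R$ is not a complete intersection. Then the numbers $b_i=\dim\Tor_i^R(\C,\C)$ satisfy $\limsup b_i^{1/i}>1$ \cite[\S8.2]{Avramov}. Serre's inequality \cite[\S3.3]{Avramov}, in its graded form, bounds $P_R(s,z)$ coefficientwise by
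$$
\prod_i(1+sz^{w_i})\Big/\Big(1-\sum_{i\geq1,\,n}\dim\Tor_i^Q(R,\C)_n\,s^{i+1}z^n\Big).
$$
The sum in the denominator is finite. So there is a constant $c$ such that $\Tor_i^R(\C,\C)_n=0$ for $n>ci$. Hence $P_R(1,z)\geq\sum_ib_iz^{ci}$ for $0<z<1$, and this diverges for $z$ close to $1$. Thus $h_0(\Psi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CY}(3)]
By \eqref{Main}, \eqref{Poincare} and part (2), it suffices to show that $\Psi$ is $\cO$-positive. The domain $R$ has a quadratic relation, so $\hom(\cO,\Psi\cO)=\dim R_1\geq3$. Hence $(\cO,\Psi)$ is non-degenerate with $k=1$.

Lemma \ref{Lemma:resolution} identifies $\Hb(K_n,\cO)$ with the part of internal degree $-n$ of the Yoneda algebra $E=\Ext_R^\bullet(\C,\C)$. Choose $\xi\in R_1^*\subset E^1$ at which some quadratic relation does not vanish. By the bar construction, $\xi^2$ is, up to sign, the restriction of $\xi\otimes\xi$ to $\Tor_2^R(\C,\C)_2=\ker(R_1\otimes R_1\to R_2)$. So $\xi^2\neq0$.

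The algebra $E$ is the universal enveloping algebra of a graded Lie algebra $\pi$ with $\pi^1=E^1$ \cite[\S10.2]{Avramov}. Thus $\xi^2=\frac12[\xi,\xi]$ is a non-zero even element of $\pi$. By the Poincar\'e--Birkhoff--Witt theorem it is not a zero divisor in $E$, and so neither is $\xi$.

Lift $\xi$ to a chain map $L_\bullet\to L_\bullet(-1)[1]$. It sends $L_\bullet^{\leq n+1}$ into $L_\bullet^{\leq n}(-1)[1]$, and hence defines $\theta:K_{n+1}\to K_n[1]$. For a non-zero $u\in\Hb(K_n,\cO)$, the composite $u\theta$ corresponds to the Yoneda product $\pm u\xi$, which is non-zero.
\end{proof}

\end{document}
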